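\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Thurston norm of alternating link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Cigna proved that the Thurston ball of a $2$-bridge link complement is a possibly degenerate octagon, with vertices on the axes and the bisectors. We determine the Thurston norm of every nonsplit alternating link with at least two components. The norm of an integral class is a weighted count of crossings minus the number of Seifert circles of a cable of the diagram, and it is attained by an explicit surface.

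\noindent We deduce that the octagon theorem holds for all $2$-component links with an alternating arborescent diagram, and that its $n$-dimensional analogue holds for alternating Montesinos diagrams. For an arbitrary alternating diagram we restrict the possible directions of the vertices, and for two components this restriction is sharp. Finally, we construct hyperbolic alternating links whose Thurston balls have vertices at any prescribed finite set of rational slopes containing $0$ and $\infty$.
\end{abstract}

\section{Introduction}
The Thurston norm $x$ of a compact orientable $3$-manifold $M$ assigns to a class in $H_2(M,\partial M)$ the least complexity of an embedded surface representing it \cite{norm}. Its unit ball $B_x$ is a finite polyhedron, whose faces organize the fibrations of $M$ over the circle. When $M=M_L$ is the exterior of an oriented link $L=\ell_1\cup\dots\cup\ell_n\subset S^3$, the components give a basis of $H_2(M,\partial M;\R)$, and we write $a=(a_1,\dots,a_n)$ for the class $\sum a_i\ell_i$.

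Descriptions of $B_x$ that are valid for a whole family of links are scarce. Cigna \cite{cigna}, building on the Floyd--Hatcher classification of incompressible surfaces, showed that the ball of a $2$-bridge link is spanned by multiples of $\pm\ell_1$, $\pm\ell_2$ and $\pm\ell_1\pm\ell_2$, and found a norm-minimizing surface in every integral class. The ball is also known for a family of four-stranded pretzel links \cite{licata1}, for alternating chain links \cite{bt}, and for the alternating and some non-alternating pretzel links $P(2a,2b,2c)$ \cite{cigna2}.

Two results apply to all alternating links. The theorem of Crowell and Murasugi \cite{crowell,murasugi} (see also \cite{gabai}) computes $x$ on the classes $(\pm1,\dots,\pm1)$ by Seifert's algorithm. Ozsv\'ath and Szab\'o \cite{os} proved that $B_x$ is dual to the Newton polytope of the multivariable Alexander polynomial. This settles any given example, but it leaves the Newton polytope to be found. As noted in \cite{cigna}, even the result for $2$-bridge links is not readily extracted from it.

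\bigskip

In this article we give a closed formula for the whole norm. Given a diagram $D$ of $L$ and $a\in\Z^n$, let $D^a$ be the diagram obtained by replacing $\ell_i$ with $|a_i|$ parallel copies, reversed if $a_i<0$. Let $s(D^a)$ be its number of Seifert circles, and let $u_i$ be the number of crossings of $D$ at which $\ell_i$ is the understrand. In Section~\ref{subsec: surfaces} we associate to $D$ and $a$ a surface $S_a\subset M_L$. Our main result is the following.

\bigskip

\noindent\textbf{Theorem \ref{thm: main}} (integral classes)\textbf{.} \textit{Let $D$ be a connected alternating diagram of a link with $n\ge2$ components. For every $a\in\Z^n$, the surface $S_a$ is norm-minimizing and
$$x(a)=\sum_{i=1}^n u_i|a_i|-s(D^a).$$}

The upper bound is elementary. A version of Seifert's algorithm for arbitrary homology classes was given earlier by Licata \cite{licata2}, and what we claim as new is minimality. For the lower bound we use McMullen's inequality \cite{mcmullen} and the multivariable form of Crowell's expansion of the Alexander polynomial over rooted trees \cite{crowell}. The key observation is that, once the edges are weighted by an Alexander numbering, the extremal rooted trees are ordinary minimum and maximum spanning trees. Their weights can then be computed by counting curves in the sphere. The argument does not use \cite{os}, and it reproves the equality of the Thurston and Alexander norms for these links.

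\bigskip

The formula controls the shape of the ball. We say that $D$ has \emph{diameter at most $d$} if, after collapsing some arborescent tangles without closed components to vertices, any two regions are at most $d$ edges apart (Definition~\ref{def: diameter}).

\bigskip

\noindent\textbf{Theorem \ref{thm: walls}.} \textit{Let $D$ be a connected alternating diagram with $n\ge 2$ components and diameter at most $d$, where $d\ge2$. Then $x$ is linear on each chamber cut out by the hyperplanes $\langle v,a\rangle=0$, for $v\in\Z^n$ with $0<\sum|v_i|\le d$.}

\bigskip

The case $d=2$ contains the main theorem of \cite{cigna}.

\bigskip

\noindent\textbf{Corollary \ref{cor: octagon}.} \textit{Let $D$ be a connected alternating diagram with $n\ge2$ components. Suppose that $D$ is a Montesinos diagram, or that $n=2$ and $D$ is arborescent. Then $B_x$ is spanned by the points $v/x(v)$ with $0\neq v\in\{0,\pm1\}^n$, and it has at most $2^n n!$ top-dimensional faces. For $n=2$ it has at most $8$ sides.}

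\bigskip

Some hypothesis on $D$ is needed. For $n=2$ every line allowed by Theorem~\ref{thm: walls} occurs, and there is a $9$-crossing alternating closed $3$-braid with a vertex in the direction $2\ell_1+\ell_2$ (Example~\ref{exa: sharp}).

\bigskip

Finally, we turn to the question of which polyhedra are Thurston balls. Thurston \cite{norm} realized every symmetric polygon with integral vertices congruent modulo $2$ as the dual ball of a $3$-manifold; see \cite{sane} for higher dimensions. For links in $S^3$, Cigna \cite{cigna} obtained arbitrarily many vertices by iterated satellites. We can prescribe the directions of the vertices, with hyperbolic examples.

\bigskip

\noindent\textbf{Theorem \ref{thm: slopes}.} \textit{Let $\Sigma\subset\Q\cup\{\infty\}$ be a finite set containing $0$ and $\infty$. There is a hyperbolic alternating link with two unknotted components such that $\Sigma$ is exactly the set of slopes of the vertices of $B_x$.}

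\bigskip

Moreover, each of Thurston's polygons is the dual ball of a hyperbolic alternating link after adding a large rectangle (Theorem~\ref{thm: stable}), and the double of any lattice polytope is a face of the dual ball of an alternating link (Theorem~\ref{thm: faces}). We do not settle the realization problem itself.

\bigskip

\noindent\textbf{Structure of the paper.} Section~\ref{sec: preliminaries} recalls the two norms and expresses $s(D^a)$ through level curves. Section~\ref{sec: norm} proves the formula. Section~\ref{sec: ball} derives the results on the shape of the ball, and Section~\ref{sec: cables} contains the constructions.

\section{Preliminaries}\label{sec: preliminaries}
Throughout, $L=\ell_1\cup\dots\cup\ell_n$ is an oriented link with $n\ge2$ and exterior $M$.

\subsection{Thurston norm and Alexander norm}
For a properly embedded oriented surface $S\subset M$, let $\chi_-(S)$ be the sum of $\max(0,-\chi)$ over its components. The $i$-th coordinate of $[S]\in H_2(M,\partial M;\Z)=\Z^n$ is the algebraic intersection number of $S$ with a meridian of $\ell_i$. The function $x(a)=\min_{[S]=a}\chi_-(S)$ extends to a seminorm on $\R^n$. It is the support function of an integral polytope, the \emph{dual ball} \cite{norm}. When $x(v)=0$, we read $v/x(v)$ as the point at infinity of the ray through $v$.

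For a nonzero Laurent polynomial $f$ in $t_1,\dots,t_n$ and $a\in\R^n$, give $t_i$ degree $a_i$. The \emph{$a$-breadth} of $f$ is the difference between the largest and smallest degrees of its monomials. Breadth is additive under products. The \emph{Alexander norm} $\|a\|_A$ is the $a$-breadth of the multivariable Alexander polynomial $\Delta_L$.

\begin{theorem}[\cite{mcmullen}]\label{thm: mcmullen}
If $n\ge2$ and $\Delta_L\ne0$, then $\|a\|_A\le x(a)$ for every $a\in\R^n$.
\end{theorem}

We also use two classical facts, valid for $n\ge 2$ (see \cite{torres,bz}). A split link has $\Delta_L=0$. If one deletes from the abelianized Fox matrix of the Wirtinger presentation of a connected diagram one row, and the column of a generator belonging to $\ell_j$, the determinant is $(1-t_j)\Delta_L$ up to a unit.

\subsection{Diagrams and level curves}
Let $D\subset S^2$ be a connected diagram of $L$. We regard it as a $4$-valent graph whose vertices are the crossings. Its complementary \emph{regions} are open discs. At a crossing $c$, we denote by $o(c)$ and $u(c)$ the indices of the components containing the overstrand and the understrand.

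For $a\in\R^n$, let $\phi_a$ be the function on regions that vanishes on a fixed base region and increases by $a_i$ whenever $\ell_i$ is crossed from left to right. This is a weighted version of Alexander's numbering \cite{alexander}, and it is linear in $a$. Around a crossing $c$ its values are, in cyclic order,
\begin{equation}\label{eq: crossing}
h,\quad h+\alpha,\quad h+\alpha+\beta,\quad h+\beta,\qquad\text{where }\{\alpha,\beta\}=\{|a_{o(c)}|,|a_{u(c)}|\}.
\end{equation}

Call $t\in\R$ \emph{regular} if it is not a value of $\phi_a$. For regular $t$, let $U_t^+$ and $U_t^-$ be the unions of the closures of the regions with $\phi_a>t$ and with $\phi_a<t$. The two pairs of opposite values in (\ref{eq: crossing}) have the same sum, so $t$ cannot separate one pair from the other. Hence $U_t^\pm$ are subsurfaces of $S^2$, and their common boundary $\Gamma_t\subset D$ is a disjoint union of simple closed curves, the \emph{level curves}.

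\begin{definition}
Writing $|\Gamma_t|$ for the number of level curves, set
$$s_D(a)=\int_{\R}|\Gamma_t|\,dt.$$
\end{definition}

The function $s_D$ is positively homogeneous. It is also continuous, since $|\Gamma_t|$ is bounded and a small change of $a$ alters $\Gamma_t$ only for $t$ in a set of small measure. It does not depend on which strand is over at each crossing.

\begin{lemma}\label{lemma: seifert}
For $a\in\Z^n$ we have $s_D(a)=s(D^a)$.
\end{lemma}
\begin{proof}
Extend $\phi_a$ to the regions of $D^a$ so that it increases by $1$ across each strand, from left to right. Label every edge of $D^a$ by the half-integer between the values on its two sides. The oriented smoothing of a crossing joins edges with equal labels.

Along an edge $e$ of $D$ there is one strand of $D^a$ for each half-integer between the values on the two sides of $e$. Near a crossing of $D$, the diagram $D^a$ is an $\alpha\times\beta$ grid whose cells have values $h+i+j$, with $0\le i\le\alpha$ and $0\le j\le\beta$. Its smoothing consists of one staircase arc for each half-integer in $(h,h+\alpha+\beta)$. Thus the Seifert circles labeled $t$ correspond to the components of $\Gamma_t$. Since $\Gamma_t$ is constant between consecutive integers, summing over the labels gives the result.
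\end{proof}

\section{The Thurston norm of alternating link complements}\label{sec: norm}

\subsection{A surface in each homology class}\label{subsec: surfaces}
Let $D$ be any connected diagram of $L$, and let $a\in\Z^n$. Place $L$ in $S^2\times(-1,1)\subset S^3$ so that it projects to $D$, and let $B$ be the ball above $S^2\times\{1\}$.

The vertical segments going from the points of $\ell_i$ up to $\partial B$ sweep out an immersed annulus, which we orient compatibly with $\ell_i$. The link pierces its interior once above each crossing $c$ with $u(c)=i$. Removing a thin neighborhood of $L$, we get an immersed annulus with $u_i$ holes $C_i\subset M$.

Take $|a_i|$ close parallel copies of each $C_i$, reversed if $a_i<0$. The only singularities of their union are vertical double arcs above the crossings, which run from $\partial M$ to $\partial B$. The union meets $\partial B$ in a copy of the projection of $D^a$. Perform the oriented cut-and-paste along all the double arcs. The result is embedded, and it meets $\partial B$ in the Seifert circles of $D^a$. Cap these off with disjoint discs in $B$, and call the resulting oriented surface $S_a$.

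\begin{proposition}\label{prop: upper}
The surface $S_a$ represents $a$. If $L$ is nonsplit, then
$$\chi_-(S_a)=\sum_i u_i|a_i|-s(D^a).$$
\end{proposition}
\begin{proof}
On $\partial N(\ell_i)$, the boundary of $S_a$ is the oriented smoothing of $|a_i|$ coherently oriented longitudinal curves and some meridians. Hence $[S_a]=a$. We have $\chi(C_i)=-u_i$, and cut-and-paste along arcs preserves the Euler characteristic. So $-\chi(S_a)$ is the stated quantity, and it remains to exclude spheres and discs.

After cutting along the double arcs, each piece is either a whole copy of some $C_i$ or is adjacent to a double arc. In both cases it meets $\partial M$, so $S_a$ has no closed components. If $a_i=0$, the boundary curves on $\partial N(\ell_i)$ are meridians. If $a_i\ne0$, each of them contains longitudinal arcs, all running in the same direction, so it winds nontrivially along $\ell_i$. Thus every boundary curve is essential in $\partial M$. A disc component would compress some $\partial N(\ell_i)$ to a sphere separating $\ell_i$ from the other components.
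\end{proof}

\subsection{Rooted trees}
For the rest of the section $D$ is connected and alternating, with $V$ crossings. Every edge is an understrand at one end and an overstrand at the other. Following Crowell \cite{crowell}, we direct it from the former end to the latter. Each corner of a region lies between an incoming and an outgoing edge, so \emph{the boundary of every region is a directed closed walk}.

Two edges leave a crossing $c$, both on $\ell_{u(c)}$. Call them $e_l(c)$ and $e_r(c)$ according to whether they lie to the left or to the right of the overstrand, and let $c_l$ and $c_r$ be the crossings at which they end. Fix a crossing $c_0$. A \emph{rooted tree} is a spanning tree of $D$ all of whose edges are directed towards $c_0$. It contains exactly one of $e_l(c),e_r(c)$ for each $c\ne c_0$, and no other edges.

The next lemma is Crowell's formula in several variables. We include its proof in order to keep track of the root.

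\begin{lemma}\label{lemma: crowell}
Up to a unit,
$$(1-t_{u(c_0)})\,\Delta_L=\sum_{T}\ \prod_{c\,:\,e_r(c)\in T}(-t_{o(c)}),$$
where $T$ ranges over the rooted trees. No cancellation occurs in this sum.
\end{lemma}
\begin{proof}
Each Wirtinger arc passes over exactly one crossing, so we may index the generators $y_c$ by the crossings. With the appropriate convention for meridians, the relator at $c$ is $y_cy_{c_r}y_c^{-1}y_{c_l}^{-1}$. (The opposite convention inverts all the $t_i$, which changes $\Delta_L$ by a unit.) Row $c$ of the Fox matrix has entries $1-t_{u(c)}$, $t_{o(c)}$ and $-1$ in columns $c$, $c_r$ and $c_l$, the entries being added when columns coincide.

For every $c$, multiply column $c$ by $1-t_{o(c)}$ and divide row $c$ by $1-t_{u(c)}$. As $o(c_l)=o(c_r)=u(c)$, the three entries become $1-t_{o(c)}$, $t_{o(c)}$ and $-1$. This is the Laplacian of the directed graph $D$ with weight $1$ on $e_l(c)$ and weight $-t_{o(c)}$ on $e_r(c)$. By the directed matrix-tree theorem \cite{tutte}, its minor obtained by deleting row and column $c_0$ is the sum in the statement.

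Each component has as many overcrossings as undercrossings. The same minor therefore equals, up to a unit,
$$(1-t_{o(c_0)})\Delta_L\prod_{c\ne c_0}\frac{1-t_{o(c)}}{1-t_{u(c)}}=(1-t_{u(c_0)})\Delta_L.$$
Finally, the sign of each summand is determined by its total degree.
\end{proof}

Fix $a\in\R^n$. For an edge $e$, let $\phi^-(e)\le\phi^+(e)$ be the values of $\phi_a$ on its two sides, and put $\phi^\pm(T)=\sum_{e\in T}\phi^\pm(e)$. The two quadrants at $c$ adjacent to $e_r(c)$ are reached from those adjacent to $e_l(c)$ by crossing the overstrand from left to right. So $\phi^-(e_r(c))-\phi^-(e_l(c))=a_{o(c)}$, and the monomial of a rooted tree $T$ has degree
\begin{equation}\label{eq: degree}
\deg_a T=\phi^-(T)-\sum_{c\ne c_0}\phi^-(e_l(c)).
\end{equation}
Since both edges leaving $c$ lie on $\ell_{u(c)}$, we also have
\begin{equation}\label{eq: plusminus}
\phi^+(T)-\phi^-(T)=\sum_{c\ne c_0}|a_{u(c)}|.
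\end{equation}

In a general weighted directed graph, no minimum spanning tree need be directed towards a given root. The weights $\phi^\pm$ are special in this respect.

\begin{lemma}\label{lemma: greedy}
There are rooted trees $T^-$ and $T^+$ such that $T^-$ minimizes $\phi^-$, and $T^+$ maximizes $\phi^+$, among all spanning trees of the undirected graph $D$.
\end{lemma}
\begin{proof}
Prim's algorithm \cite{prim} starts from $X=\{c_0\}$. It repeatedly selects an edge of least weight among those with exactly one endpoint in $X$, and adds the other endpoint to $X$. However ties are broken, the outcome is a minimum spanning tree. We show that, for the weight $\phi^-$, the selected edge can always be taken to point into $X$.

Let $e$ be an edge of least weight with exactly one endpoint in $X$, and let $R$ be a region adjacent to $e$ with $\phi_a(R)=\phi^-(e)$. The directed closed walk $\partial R$ visits both $X$ and its complement, so it contains an edge $e'$ going from the complement into $X$. Since $\phi^-(e')\le\phi_a(R)=\phi^-(e)$, we may select $e'$. The resulting tree $T^-$ is rooted.

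For $T^+$, apply the same argument to the weight $-\phi^+$, using a region adjacent to $e$ with value $\phi^+(e)$.
\end{proof}

\begin{lemma}\label{lemma: count}
We have $\displaystyle\phi^+(T^+)-\phi^-(T^-)=\sum_c\big(|a_{o(c)}|+|a_{u(c)}|\big)-s_D(a)$.
\end{lemma}
\begin{proof}
Let $h_0$ and $h_1$ be the least and greatest values of $\phi_a$, and let $t\in(h_0,h_1)$ be regular. Consider the two subgraphs of $D$ that contain all the crossings, and whose edges are respectively those with $\phi^+(e)>t$ and those with $\phi^-(e)<t$. Let $k_t^+$ and $k_t^-$ be their numbers of components.

By extremality, $T^+$ meets the first subgraph in a maximal forest, and $T^-$ meets the second in a maximal forest. So $T^+$ has $V-k_t^+$ edges with $\phi^+>t$, while $T^-$ has $(V-1)-(V-k_t^-)=k_t^--1$ edges with $\phi^->t$. The two trees have the same number of edges, hence
\begin{equation}\label{eq: integral}
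\phi^+(T^+)-\phi^-(T^-)=\int_{h_0}^{h_1}\big(V+1-k_t^+-k_t^-\big)\,dt.
\end{equation}

The edges of the two subgraphs are precisely the edges contained in $U_t^+$ and in $U_t^-$. Since regions have connected boundary, $k_t^\pm$ is the number of components of $U_t^\pm$ plus the number of crossings outside $U_t^\pm$. The level curves cut the sphere into $|\Gamma_t|+1$ pieces. A crossing on $\Gamma_t$ lies in both $U_t^+$ and $U_t^-$, and any other crossing lies in exactly one of them. Therefore, if $V_t$ is the number of crossings on $\Gamma_t$,
$$k_t^++k_t^-=|\Gamma_t|+1+V-V_t.$$
The integrand in (\ref{eq: integral}) is thus $V_t-|\Gamma_t|$. By (\ref{eq: crossing}), a crossing $c$ lies on $\Gamma_t$ for $t$ in an interval of length $|a_{o(c)}|+|a_{u(c)}|$, and the lemma follows.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm: main}
Let $D$ be a connected alternating diagram of a link with $n\ge2$ components. For every $a\in\R^n$,
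$$x(a)=\|a\|_A=\sum_{i=1}^n u_i|a_i|-s_D(a).$$
For $a\in\Z^n$, the last term equals $s(D^a)$ and the surface $S_a$ is norm-minimizing.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lemma: crowell} and~\ref{lemma: greedy}, the monomials of $T^+$ and $T^-$ both survive in the sum over rooted trees. In particular $\Delta_L\ne0$, so $L$ is nonsplit. Taking $a$-breadths and using (\ref{eq: degree}) and (\ref{eq: plusminus}), we obtain
\begin{align*}
\|a\|_A+|a_{u(c_0)}|&\ge\phi^-(T^+)-\phi^-(T^-)\\
&=\phi^+(T^+)-\phi^-(T^-)-\sum_{c\ne c_0}|a_{u(c)}|.
\end{align*}
Lemma~\ref{lemma: count} now gives
$$\|a\|_A\ge\sum_c|a_{o(c)}|-s_D(a)=\sum_iu_i|a_i|-s_D(a).$$
For integral $a$, the right-hand side is $\chi_-(S_a)$ by Lemma~\ref{lemma: seifert} and Proposition~\ref{prop: upper}. Together with Theorem~\ref{thm: mcmullen}, this yields
$$\chi_-(S_a)\le\|a\|_A\le x(a)\le\chi_-(S_a).$$
The formula extends to $\R^n$ by homogeneity and continuity.
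\end{proof}

\begin{remark}\label{rem: compute}
Since $D$ has $V+2$ regions, evaluating $x(a)$ requires counting the level curves at no more than $V+1$ levels, however large $a$ is.

For $v\in\{0,\pm1\}^n$, the diagram $D^v$ represents a sublink and need not be alternating. If $D^v$ has $c_v$ crossings, and it crosses the rest of $D$ at $m_v$ points, the theorem reads
$$x(v)=c_v-s(D^v)+\tfrac12m_v.$$
\end{remark}

\section{The shape of the Thurston ball}\label{sec: ball}
By Theorem~\ref{thm: main}, inside an orthant the norm is linear exactly where $s_D$ is. We show that arborescent tangles without closed components affect $s_D$ in a very limited way, whatever their size.

\subsection{Arborescent tangles}
A \emph{tangle} is the part of $D$ inside a disc whose boundary meets $D$ transversely in four points. It consists of two strings and possibly some closed components. A tangle is the \emph{sum} of $T_1$ and $T_2$ if an arc meeting $D$ twice divides it into the tangles $T_1$ and $T_2$. A tangle is \emph{elementary} if it consists of two embedded strings that cross at most once. It is \emph{arborescent} if it is built from elementary tangles by repeated sums. The standard diagrams of rational tangles are arborescent and have no closed components.

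A diagram is \emph{arborescent} if some circle divides it into two arborescent tangles. A \emph{Montesinos diagram} is a ring of standard rational tangles, each joined to the next by two edges.

\begin{definition}\label{def: diameter}
A connected diagram $D$ has \emph{diameter at most $d$} if its crossings can be covered by disjoint arborescent tangles without closed components so that the following holds. In the $4$-valent graph $G\subset S^2$ obtained by collapsing each tangle to a vertex, any two regions are joined by a path that avoids the vertices and crosses edges at most $d$ times.
\end{definition}

Every connected diagram has finite diameter, as one may take $G=D$.

\bigskip

Fix $d\ge2$ and an open chamber $C$ of the arrangement of hyperplanes $\langle v,a\rangle=0$, for $v\in\Z^n$ with $0<\sum|v_i|\le d$. Below, $a$ ranges over $C$ and $t$ over the regular values of $\phi_a$.

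Call a family $\mathcal R$ of regions of $D$ \emph{ordered} if, for all $R,R'\in\mathcal R$, the sign ($+$, $-$ or $0$) of $\phi_a(R)-\phi_a(R')$ is constant on $C$. This holds if any two of its members are at most $d$ edges apart, because the difference is then $\langle v,a\rangle$ with $\sum|v_i|\le d$. The \emph{position} of $(a,t)$ relative to $\mathcal R$ is the set $\{R\in\mathcal R:\phi_a(R)<t\}$.

\begin{lemma}\label{lemma: linear}
Suppose that $g(a,t)$ vanishes for large $|t|$ and depends only on the position of $(a,t)$ relative to an ordered family. Then $\int g(a,t)\,dt$ is linear on $C$.
\end{lemma}
\begin{proof}
List the family so that $\phi_a(R_1)\le\dots\le\phi_a(R_k)$ throughout $C$. The integral is a combination of the linear forms $\phi_a(R_{j+1})-\phi_a(R_j)$ with constant coefficients.
\end{proof}

The level curves meet a tangle $T$ in arcs and closed curves. The \emph{pattern} of $\Gamma_t$ in $T$ records which endpoints of $T$ are used by the arcs, and how they are paired. We denote by $N,E,S,W$ the regions met by the boundary of $T$, in cyclic order.

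\begin{lemma}\label{lemma: tangle}
Let $T$ be an arborescent tangle without closed components. Then:
\begin{enumerate}
\item The pattern of $\Gamma_t$ in $T$ depends only on the position of $(a,t)$ relative to $\{N,E,S,W\}$.
\item The integral over $t$ of the number of level curves contained in $T$ is linear on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The position always determines which endpoints are used. So in (1) we only need to consider the case in which all four are used, that is, $t$ separates the values on $N,S$ from the values on $E,W$.

An elementary tangle contains no closed level curve. If it has no crossing, the pairing is given by its strings. If it has a crossing, then by (\ref{eq: crossing}) the four endpoints are never all used.

Now let $T$ be the sum of a western tangle $T_1$ and an eastern tangle $T_2$. Neither has closed components, so by induction both satisfy the lemma. Let $Z$ be the region between the two edges joining $T_1$ to $T_2$. Each of $W,Z,E$ is adjacent to both $N$ and $S$, so the family $\mathcal R=\{N,S,W,Z,E\}$ is ordered. The position relative to $\mathcal R$ determines the patterns in $T_1$ and $T_2$. It therefore determines the pattern in $T$, and the number of level curves that lie in $T$ but in neither summand. Lemma~\ref{lemma: linear} and the inductive hypothesis give (2).

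For (1), denote the value of $\phi_a$ on a region by the name of the region. Suppose that $\min(N,S)>t>\max(E,W)$, the opposite case being symmetric. We must show that this determines the side of $t$ on which $Z$ lies. This is clear if $Z\ge\min(N,S)$ or $Z\le\max(E,W)$, and each of these conditions holds either on all of $C$ or nowhere on $C$. We rule out the remaining case
$$\min(N,S)>Z>\max(E,W).$$

Give an edge of $\ell_i$ the weight $|a_i|$. The two edges joining $T_1$ to $T_2$ have total weight $N+S-2Z$. The two western edges of $T_1$ have the strictly larger total weight $N+S-2W$. Weight is constant along a string, so the strings of $T_1$ cannot both run from west to east. Hence one string of $T_1$ connects the two middle edges to each other. The same holds in $T_2$. These two strings form a closed component of $T$, a contradiction.
\end{proof}

\subsection{Directions of the vertices}

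\begin{theorem}\label{thm: walls}
Let $D$ be a connected alternating diagram with $n\ge2$ components and diameter at most $d$, where $d\ge2$. Then $x$ is linear on each chamber cut out by the hyperplanes $\langle v,a\rangle=0$, for $v\in\Z^n$ with $0<\sum|v_i|\le d$.
\end{theorem}
\begin{proof}
Fix a chamber $C$, and take tangles and a graph $G$ as in Definition~\ref{def: diameter}. The regions of $G$ give an ordered family of regions of $D$. The position relative to this family determines $\Gamma_t$ outside the tangles and, by Lemma~\ref{lemma: tangle}(1), its pattern in each tangle. So it determines the number of level curves that are not contained in a single tangle. By Lemmas~\ref{lemma: linear} and~\ref{lemma: tangle}(2), the function $s_D$ is linear on $C$. So is $\sum u_i|a_i|$, because $C$ lies in an orthant. We conclude by Theorem~\ref{thm: main}.
\end{proof}

\begin{corollary}\label{cor: octagon}
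Let $D$ be a connected alternating diagram with $n\ge2$ components. Suppose that $D$ is a Montesinos diagram, or that $n=2$ and $D$ is arborescent. Then $B_x$ is spanned by the points $v/x(v)$ with $0\ne v\in\{0,\pm1\}^n$, and it has at most $2^nn!$ top-dimensional faces. For $n=2$ it has at most $8$ sides.
\end{corollary}
\begin{proof}
For $d=2$ the hyperplanes are $a_i=0$ and $a_i=\pm a_j$. There are $2^nn!$ closed chambers, namely the images of $\{a_1\ge\dots\ge a_n\ge0\}$ under signed permutations. Each is the cone on $n$ vectors of $\{0,\pm1\}^n$. It thus suffices to show that $D$ has diameter at most $2$.

For a Montesinos diagram, collapse the rational tangles. The graph $G$ has an inner region, an outer region, and regions between consecutive tangles. Each of the latter is adjacent to both of the former.

Now let $D$ be arborescent with two components. We claim that every tangle occurring in the construction of $D$ has arborescent complement in $S^2$. This holds by definition for the two outermost tangles. If it holds for a sum $T$ of $T_1$ and $T_2$, then the complement of $T_1$ is the sum of $T_2$ and the complement of $T$, and likewise for $T_2$. This proves the claim.

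Apply the claim to an elementary tangle containing a crossing between $\ell_1$ and $\ell_2$. Both components enter this tangle, so its complement has no closed components. Collapsing these two tangles gives a graph with four cyclically adjacent regions, any two of which are at most $2$ edges apart.
\end{proof}

The values $x(v)$ are given by Remark~\ref{rem: compute}. Alternating rational diagrams are arborescent, so the corollary includes all $2$-bridge links. The proof for Montesinos diagrams applies to any ring of arborescent tangles without closed components.

\begin{example}
The corollary does not extend to all arborescent diagrams with three components. Consider the closure of the braid $(\sigma_1^2\sigma_2^{-2})^2$. It is arborescent, being the union of the sum of its two $\sigma_1$-twists and the sum of its two $\sigma_2$-twists.

Orient and weight the components so that, starting from the outer region and crossing the three strands between two twists, the numbering changes by $b,-a,c$. Assume that $a,b,c>0$ and that $\delta=b-a+c$ is small compared with $b$ and $c$. The outer and inner regions have values $0$ and $\delta$, and each of $-a$, $b-a$, $b$, $b+c$ is taken on two regions. There is one level curve for $t$ between $0$ and $\delta$, and there are two for every other regular $t\in(-a,b+c)$. Hence
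$$x=(4a+2b+2c)-\big(2(a+b+c)-|\delta|\big)=2a+|b+c-a|,$$
which is not linear across the plane $a=b+c$.
\end{example}

\section{Cables of diagrams}\label{sec: cables}
The crossings of any connected link projection can be chosen so that the diagram alternates. By Theorem~\ref{thm: main}, we can therefore design a norm by designing a projection. We call $a_i$ the weight of $\ell_i$, and use two operations.

\begin{lemma}\label{lemma: moves}
The following operations between connected weighted projections preserve $s_D(a)$:
\begin{enumerate}
\item Replacing a component by coherently oriented parallel copies, whose weights all have the same sign and add up to the original weight.
\item Smoothing, according to the orientation, a crossing between two strands of equal weight.
\end{enumerate}
\end{lemma}
\begin{proof}
For integral weights, the first operation does not change the projection of $D^a$. Lemma~\ref{lemma: seifert}, homogeneity and continuity give the general case. The second operation merges two opposite quadrants on which $\phi_a$ has the same value, and it moves the level curves by a small isotopy.
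\end{proof}

\subsection{Two components}
Here we write $(a,b)$ for the class $a\ell_1+b\ell_2$. Fix integers $p_j>0$ and $q_j\ne0$ for $1\le j\le k$, where $k\ge0$. Fix positive integers $P\ge\sum p_j$ and $Q\ge\sum|q_j|$. Finally, fix integers $r,r'\ge0$, with $r=0$ if $P=1$ and $r'=0$ if $Q=1$. We build a diagram $D$ in three steps.

\begin{enumerate}
\item Take two oriented circles crossing twice, and replace them by bundles of $P$ and $Q$ parallel copies. The two crossings become $P\times Q$ grids.
\item In one grid choose disjoint subgrids of sizes $p_j\times|q_j|$. The $j$-th subgrid is a single crossing of a bundle of $p_j$ strands with a bundle of $|q_j|$ strands. Replace it by a twist in which these two bundles cross three times. Of the two possible directions for the twist, choose the one in which the bundles are antiparallel if $q_j>0$, and parallel if $q_j<0$. The endpoints of the subgrid remain connected as before.
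\item Away from the grids, insert the projection of the braid $\sigma_1^{2r+1}\sigma_2\cdots\sigma_{P-1}$ in the first bundle, and that of $\sigma_1^{2r'+1}\sigma_2\cdots\sigma_{Q-1}$ in the second. Nothing is inserted in a bundle with one strand. The bundles become two closed curves $\ell_1$ and $\ell_2$. Choose the crossings so that $D$ alternates.
\end{enumerate}

\begin{proposition}\label{prop: family}
Let $K=PQ-1+\sum p_j|q_j|$. The link $L$ represented by $D$ has
$$x(a,b)=\sum_j|p_ja-q_jb|+\Big(K+2r-\sum_jp_j\Big)|a|+\Big(K+2r'-\sum_j|q_j|\Big)|b|.$$
If $P,Q\ge2$, then $L$ is hyperbolic. If $r=r'=0$, both components are unknotted.
\end{proposition}
\begin{proof}
We may assume that $a,b\in\Z$. Give weight $a$ to the strands of the first bundle and $b$ to those of the second. Two circles that cross twice and have weights $y,y'$ carry one level curve for $t$ in an interval of length $|y|+|y'|$, and none otherwise. By Lemma~\ref{lemma: moves}(1), after the first step $s_D=P|a|+Q|b|$. By Lemma~\ref{lemma: moves}(2), the third step does not change $s_D$.

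Consider the $j$-th modification of the second step. In the cabled diagram it involves two bundles of $\alpha=p_j|a|$ and $\beta=|q_jb|$ strands. It has no effect if $ab=0$. Otherwise the bundles are antiparallel exactly when $q_jab>0$. By the proof of Lemma~\ref{lemma: seifert}, which is local, we may count Seifert circles using the level curves of a three-crossing twist with weights $\alpha,\beta$.

The values around the twist are those of (\ref{eq: crossing}). So each level has at most one arc in the twist, with the same endpoints as before. The only possible new curves are the boundaries of the two bigons. Such a boundary is a level curve exactly when $t$ separates the value on the bigon from the values on both sides of the twist. In the parallel case the sides have values $h,h+\alpha+\beta$ and the bigons have values $h+\alpha,h+\beta$, so this never happens. In the antiparallel case these pairs of values are exchanged, and each bigon contributes $\min(\alpha,\beta)$. In all cases $s_D$ increases by $\alpha+\beta-|p_ja-q_jb|$. Thus
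$$s_D(a,b)=P|a|+Q|b|+\sum_j\big(p_j|a|+|q_j||b|-|p_ja-q_jb|\big).$$
The two components cross each other $2K+2$ times, and they have $P-1+2r$ and $Q-1+2r'$ self-crossings. So $u_1=K+P+2r$ and $u_2=K+Q+2r'$, and the formula follows from Theorem~\ref{thm: main}.

Next we check that $D$ is a prime diagram. Suppose that a circle meets $D$ transversely in two points. These lie on the same component, so one side of the circle contains only an arc of that component, disjoint from the other component. Every self-crossing involves two different passages through the inserted braid, and between two passages a component always crosses the other one. Hence this side contains no crossings.

By Menasco's theorems \cite{menasco}, a connected prime alternating diagram represents a torus link or a hyperbolic link. The two components of a torus link cobound an annulus, which represents a nonzero class of norm zero. If $P,Q\ge2$, the coefficients of $|a|$ and $|b|$ in our formula are positive, so there is no such class and $L$ is hyperbolic.

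Finally, if $r=0$, then $\ell_1$ is the closure of a braid $\sigma_1^{\pm1}\cdots\sigma_{P-1}^{\pm1}$, which is unknotted. The same applies to $\ell_2$.
\end{proof}

\begin{example}\label{exa: sharp}
Theorem~\ref{thm: walls} is sharp for $n=2$ and every $d$. Given $p>0$ and $q\ne0$ with $p+|q|\le d$, take $k=1$, $(p_1,q_1)=(p,q)$, $P=p$, $Q=|q|$ and $r=r'=0$. The two bundles form a closed twist in which they cross four times. So, ignoring orientations, $D$ is a closed braid on $m=p+|q|$ strands.

A region in the $i$-th gap between strands is at most $i$ edges from the outer region and at most $m-i$ edges from the inner one. Two regions in gaps $i$ and $j$ are therefore at most $\min(i+j,2m-i-j)\le m$ edges apart. Hence $D$ has diameter at most $d$, while $x$ is not linear across the line $pa=qb$. The two axes already occur for $2$-bridge links \cite{cigna}.

For $(p,q)=(1,2)$ we get a closed $3$-braid with $9$ crossings and
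$$x(a,b)=|a-2b|+2|a|+|b|.$$
Its ball has a vertex at $(2\ell_1+\ell_2)/5$. So the theorem for $2$-bridge links fails for alternating $3$-bridge links.
\end{example}

\begin{theorem}\label{thm: slopes}
Let $\Sigma\subset\Q\cup\{\infty\}$ be a finite set containing $0$ and $\infty$. There is a hyperbolic alternating link with two unknotted components such that $\Sigma$ is exactly the set of slopes of the vertices of $B_x$.
\end{theorem}
\begin{proof}
Write the other elements of $\Sigma$ as $p_j/q_j$ with $p_j>0$. Apply Proposition~\ref{prop: family} with $P,Q\ge2$ and $r=r'=0$. The norm is a combination of $|a|$, $|b|$ and the $|p_ja-q_jb|$ with positive coefficients. It fails to be locally linear exactly on the lines where one of these terms vanishes.
\end{proof}

For a nonsplit $2$-component link, counting boundary curves shows that $x(\ell_1)$ and $x(\ell_2)$ are both congruent to $\operatorname{lk}(\ell_1,\ell_2)+1$ modulo $2$. The congruence in the next statement is therefore necessary.

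\begin{theorem}\label{thm: stable}
Let $\nu$ be the support function of a convex polygon in $\R^2$ that is symmetric about the origin and whose vertices are integral and congruent modulo $2$. For all sufficiently large integers $A,B$ with $\nu(1,0)+A\equiv\nu(0,1)+B\pmod 2$, there is a hyperbolic alternating $2$-component link with
$$x(a,b)=\nu(a,b)+A|a|+B|b|.$$
\end{theorem}
\begin{proof}
A symmetric polygon is the Minkowski sum of the segments $[-w,w]$, where $2w$ runs over one edge vector from each pair of opposite edges. By hypothesis the vectors $w$ are integral. So
$$\nu(a,b)=\sum_j|p_ja-q_jb|+A_0|a|+B_0|b|$$
for some integers $p_j>0$, $q_j\ne0$ and $A_0,B_0\ge0$. By Proposition~\ref{prop: family}, it suffices to arrange that $P,Q\ge2$ and
$$K+2r=\nu(1,0)+A,\qquad K+2r'=\nu(0,1)+B.$$
Fix two admissible pairs $(P,Q)$, one with $PQ$ even and one with $PQ$ odd. For one of them $K$ has the parity of the right-hand sides. If $A$ and $B$ are large, we can then solve for $r,r'\ge0$.
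\end{proof}

\subsection{More components}
Every lattice polytope of dimension less than $n$ can be placed, with its lattice, in the hyperplane $H=\{w\in\R^n:\sum w_i=0\}$.

\begin{theorem}\label{thm: faces}
Let $n\ge2$ and let $\Pi\subset H$ be a polytope with integral vertices. Then a translate of $2\Pi$ is a face of the dual Thurston ball of an alternating link with $n$ components.
\end{theorem}
\begin{proof}
Write $\Pi$ as the convex hull of $w_1,\dots,w_k\in\Z^n$, repeating points if necessary so that $k\ge3$. Choose $z\in\Z^n$ such that all the vectors $v_j=z-w_j$ have positive entries.

Arrange $k$ round discs in a ring, so that consecutive discs overlap in a lens and there are no other overlaps. Give their boundaries weights $y_j>0$, and orient them so that the numbering increases inwards. We may normalize the numbering so that the two regions outside the discs have value $0$. The middle part of the $j$-th disc then has value $y_j$, and the lenses have values $y_j+y_{j+1}$.

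For $t>0$, let $\lambda(t)$ be the number of lenses with value above $t$ minus the number of middle parts with value above $t$. If $t<\min y_j$, then $U_t^+$ is an annulus and $|\Gamma_t|=2=\lambda(t)+2$. If $t>\min y_j$, each component of $U_t^+$ is a disc, formed by a row of regions that begins and ends with a lens. In this case $|\Gamma_t|=\lambda(t)$. Integrating, for this projection we get
$$s_D(y)=\sum_jy_j+2\min_jy_j.$$

Now replace the $j$-th circle by a bundle of parallel copies, with $(v_j)_i$ copies of color $i$ for each $1\le i\le n$. Every color occurs in every bundle, so the curves of each color have connected union. Smoothing a crossing between two distinct curves of the same color merges them, and it preserves the connectedness of that color and of the whole projection. Repeat this until each color is a single curve $\ell_i$, and make the diagram alternating.

By Lemma~\ref{lemma: moves}, for $a$ in the positive orthant $s_D(a)$ is given by the formula above with $y_j=\langle v_j,a\rangle$. By Theorem~\ref{thm: main}, there is $z'\in\Z^n$ such that on this orthant
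$$x(a)=\langle z',a\rangle+2\max_j\langle w_j,a\rangle.$$
So the support functions of the dual ball and of $z'+2\Pi$ agree near $(1,\dots,1)$. The two polytopes therefore have the same face in that direction. Since $\Pi\subset H$, this face is all of $z'+2\Pi$.
\end{proof}

\end{document}
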